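\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\begin{center}
{\large\bf Nucleons in nuclear matter to all orders in flux tube
rearrangement: swelling, string tension and critical density}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}
The flux tube model of a nucleon in nuclear matter is studied with
rearrangements among any number of nucleons and without a trial wave
function. The critical density found earlier, for a strange five quark proton
and a three quark neutron, is shown to come from keeping one perturbing nucleon
and fixing the shape of the wave function. A confined self-consistent nucleon
is proved to exist for $\lambda\le1/400$, where $\lambda$ is the density of
exchangeable tubes in natural units. In this range it swells, by less than 6
percent. The leading changes of the radius, the energy and the Roper gap are
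linear in the density and are obtained in closed form. The string tension, in
contrast, drops by an amount of order $\sqrt\lambda$. It is also proved that the
tension is exactly zero beyond a finite density, so that the model has a true
deconfinement transition. The upper bound on the transition density is very
large and serves only to establish that the transition exists.

\vskip .15in
\noindent{\bf keywords} Flux Tube. Nucleon Swelling. String Tension.
Critical Density. Diquark

\section{Introduction}

Since the measurement of the European Muon Collaboration [1], an increase in the
size of the bound nucleon has been discussed as a signature of quarks in nuclei.
Mathieu and Watson [2] have derived such a swelling from the rearrangement of the
flux tubes of two neighbouring nucleons. Chandra et al [3] have applied this model
to a $[ud][us]\bar s$ proton and a $[ud]d$ neutron. With one perturbing nucleon
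and a trial function of fixed shape, they have found that the two nucleons cease
to exist at 4.17 and 4.69 times the normal density $\rho_0$. More recently Miller
[4] has argued from confining models and lattice input that a bound proton must
expand. Chanfray et al [5] have followed the mass and size of the bound nucleon
with Gaussian trial states in a chiral confining model.

Deconfinement through the reconnection of strings was proposed by Miyazawa [6].
Horowitz et al [7] have studied many body string-flip models by Monte Carlo
methods. Toledo S\'anchez and Piekarewicz [8] have computed in this way the
screened potential of a heavy pair placed in such a medium, which is the closest
earlier counterpart of the potential used below. R\"opke et al [9] have restricted
the string to nearest neighbours, and Heymer and Blaschke [10] have recently used
this idea in a density functional. Kaltenborn et al [11] have described the
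reduction of the tension by an assumed available volume factor. These treatments
rest on simulation or on an ansatz. We are not aware of a derivation of the
density dependence of the tension from the minimal length rule itself, or of a
proof that this rule produces a transition.

In the present work both are given for the model of [2,3], and the nucleon is
determined self-consistently. Some of the tools come from probability theory.
Basdevant et al [12] have found a square root law for shortest paths through a
dilute gas of isotropic rewards in three dimensions. Our problem differs in that
the tubes are oriented, rearrange among themselves, and have a length distribution
fixed by the Schr\"odinger equation. Counting alternating chains is a standard
device for planted matchings [13]. At high density we adapt the idea of Peres and
Sly [14] of hiding a defect along one of the unpredictable paths of Benjamini et al
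[15]. The path is a variant of that of H\"aggstr\"om and Mossel [16].

\section{The Model}

As in [3], a nucleon is a single flux tube of tension $\sigma$ and reduced mass
$\mu$, in a medium of nucleons with the same wave function. We call the two ends
of a tube the quark and the diquark. Strangeness enters through $\mu$. The Coulomb
term is omitted, as it is in the radii and critical densities of [3]. Let
$\chi\rho$ be the density of the tubes which can exchange ends with the given one.
Lengths are measured in units of $(2\mu\sigma)^{-1/3}$ and energies in units of
$(\sigma^2/2\mu)^{1/3}$. The only parameter is then
\begin{equation}
\lambda=\frac{\chi\rho}{2\mu\sigma}.
\end{equation}
The free radial Hamiltonian is $H_0=-d^2/dr^2+r$, with $u(0)=0$. Its levels are
given by the zeros of the Airy function, $\epsilon_1=2.33811$,
$\epsilon_2=4.08795,\dots$, and its ground state is denoted by $u_0$. The
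hypervirial relation
$(2k+1)\langle r^k\rangle=2k\epsilon\langle r^{k-1}\rangle
+\frac12k(k-1)(k-2)\langle r^{k-3}\rangle$ gives
\begin{equation}\label{mom}
\langle r\rangle_0=\tfrac23\epsilon_1,\quad
\langle r^2\rangle_0=\tfrac8{15}\epsilon_1^2=2.9156,\quad
\langle r^3\rangle_0=\tfrac{16\epsilon_1^3+15}{35},\quad
\langle r^4\rangle_0=15.113 .
\end{equation}

For a finite set $\omega$ of tubes let $L(\omega)$ be the least total length over
all pairings of its quarks with its diquarks. The energy needed to add a quark at
$x$ and a diquark at $y$ is
\begin{equation}
D_\omega(x,y)=L(\omega+(x,y))-L(\omega).
\end{equation}
Every rearrangement is included, also those of the medium alone.

The nucleons of the medium are uncorrelated. Their diquarks $d$ form a Poisson
process of density $\lambda$, and the vectors ${\bf b}=q-d$ leading to their quarks
are independent and isotropic, with length distribution $f(b)\,db$. Averages over
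$f$ are written $\langle\ \rangle$, and averages over the medium $\E$. The diquarks
are restricted to a ball of radius $\Lambda$ whose centre is uniformly distributed
within a distance $\Lambda$ of the origin. This medium is isotropic, and a fixed
translation changes its law by $O(1/\Lambda)$ in total variation. The potential is
\begin{equation}
V_\Lambda[f](r)=\E\,D_\omega(-{\bf r}/2,{\bf r}/2).
\end{equation}
At finite $\Lambda$, self-consistency means that $u_\Lambda$ is the normalized
ground state of $-d^2/dr^2+V_\Lambda[u_\Lambda^2]$. A \emph{self-consistent
nucleon} $(u,V)$ is a limit of such solutions along a sequence
$\Lambda\to\infty$, with $u_\Lambda\to u$ in $L^2$ and $V_\Lambda\to V$ pointwise.
Its $s$-wave levels are $E_1,E_2,\dots$ and its rms radius is $r_N$, with free
value $r_N^0$. Its string tension $\sigma^*$ is given by
$\sigma^*/\sigma=\lim_{r\to\infty}V(r)/r$; this limit is shown below to exist.

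The following statements are proved in Sections 3 and 4.

\vskip .1in
\noindent{\bf (I)} \emph{For every $0<\lambda\le1/400$ there is a self-consistent
nucleon with}
\begin{equation}\label{I}
r/3\le V(r)\le r,\qquad 1\le r_N/r_N^0<1.06,\qquad
0.97\,\epsilon_1<E_1\le\epsilon_1 .
\end{equation}

\noindent{\bf (II)} \emph{For these solutions, up to errors $O(\lambda^2)$,}
\begin{equation}\label{IIa}
\frac{r_N}{r_N^0}=1+\frac{2\pi}{525}(16\epsilon_1^3+15)\lambda,\qquad
E_j=\epsilon_j-\frac{128\pi}{2025}\,\epsilon_1^2\epsilon_j^2\,\lambda
\end{equation}
\emph{for each fixed $j$. For all sufficiently small $\lambda$,}
\begin{equation}\label{IIb}
\sqrt\lambda\ \le\ 1-\sigma^*/\sigma\ \le\ 13\sqrt\lambda .
\end{equation}

\noindent{\bf (III)} \emph{For $\lambda\ge4\times10^{10}$ no self-consistent
nucleon has $\sigma^*>0$. For a prescribed medium with $f\le1/\ell$, every limiting
potential has $\sigma^*=0$ once $\lambda\ell^3\ge10^{10}$.}

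\vskip .1in
We use the Mecke formula [17] repeatedly. It states that the mean of a sum over
ordered $n$-tuples of distinct points of a Poisson process is the integral of the
mean summand against the product of the intensities, the remaining points forming
an independent copy of the process.

\section{Formulation}

\noindent{\bf General properties.}
Fix a reference pairing of $\omega$. A pairing of $\omega+(x,y)$ differs from it by
some closed cycles of exchanges and by one \emph{chain}. The chain uses $n\ge0$
distinct reference tubes and joins $x$ to $d_1$, $q_1$ to $d_2$, \dots, $q_n$ to
$y$. Call these new links ${\bf g}_0,\dots,{\bf g}_n$. The cost of the chain is
$\sum g_j-\sum b_j$, and its \emph{gain} is $r=|y-x|$ minus its cost.

Take first the original pairing as the reference. The cycles by themselves define a
pairing of $\omega$, whose length is at least $L(\omega)$. Hence
\begin{equation}\label{gain}
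0\le r-D_\omega(x,y)\le\mbox{largest gain of a chain of original tubes}.
\end{equation}
Take next an optimal pairing as the reference. No cycle then has negative cost, so
that $D$ is the least cost of a chain. Two chains meeting at $y$ can be joined,
shortened at $y$ and cleared of loops without raising the cost. A chain from $x$ to
$x$ can be shortened to a cycle. Therefore
\begin{equation}\label{tri}
D(x,z)\le D(x,y)+D(y,z),\qquad D(x,x)=0,\qquad |D(x,y)|\le|x-y| .
\end{equation}
In particular $D$ is 1-Lipschitz in each argument. Adding a tube of length $b$ to
$\omega$ changes $L$ by at most $b$ and $D$ by at most $2b$. Since a coincident
quark and diquark can be removed without changing $L$, we also have
\begin{equation}\label{rev}
D_{\omega+(x,y)}(y,x)=-D_\omega(x,y).
\end{equation}

Isotropy and (\ref{tri}) give $0\le V_\Lambda\le r$ and show that $V_\Lambda$ is
1-Lipschitz. Convergent subsequences therefore exist, and
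\[
G(r)=r-V(r)
\]
is nonnegative and nondecreasing, at finite $\Lambda$ and in the limit. In the limit
translation invariance makes $V$ subadditive, so that
\begin{equation}\label{inf}
\sigma^*/\sigma=\lim_{r\to\infty}V(r)/r=\inf_{r>0}V(r)/r .
\end{equation}

These facts already imply swelling. Since $G\ge0$ we have $E_1\le\epsilon_1$. The
Wronskian $W=u'u_0-uu_0'$ vanishes at $0$ and at $\infty$, and
$W'=(\epsilon_1-E_1-G)uu_0$ can change sign only from positive to negative. Thus
$W\ge0$ and $u/u_0$ is nondecreasing. Every increasing function of $r$ consequently
has at least its free expectation value, at any density.

\vskip .1in
\noindent{\bf Chains of $n$ nucleons.}
Put $t=r+\sum b_j$ and ${\bf R}={\bf r}-\sum{\bf b}_j$. Then
$\sum{\bf g}_j={\bf R}$ and the gain is $t-\sum g_j$. Write $z_+=\max(z,0)$. By the
Mecke formula, the mean of $\sum({\rm gain}-c)_+$ over all chains of $n$ tubes is at
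most $\lambda^n\langle K_n(t-c,R)\rangle$, where the average includes directions and
\begin{equation}
K_n(t,R)=\int\Big(t-\sum_{j=0}^ng_j\Big)_+
\delta^3\Big(\sum_{j=0}^n{\bf g}_j-{\bf R}\Big)\prod_{j=0}^nd^3g_j .
\end{equation}
The Laplace transform of $K_n$ in $t$, Fourier transformed in ${\bf R}$, is
$\beta^{-2}[8\pi\beta/(\beta^2+k^2)^2]^{n+1}$. The same transform of
$(t^2-R^2)^j\theta(t-R)$ is the Riesz integral [18]
$2^{2j+3}\pi\,j!\,(j+1)!/(\beta^2+k^2)^{j+2}$. Taking $j=2n$ we obtain
\begin{equation}\label{Kn}
K_n(t,R)=\frac{(\pi/2)^n}{(2n)!\,(2n+1)!}\;\theta(t-R)\,
\frac{\partial^{\,n-1}}{\partial t^{\,n-1}}(t^2-R^2)^{2n}.
\end{equation}
For $n=1$ this is $\frac{\pi}{24}(t^2-R^2)^2$. It reproduces the potential of [2],
as written in Eq.~(8) of [3], when $R$ is identified with their $2u$ and
$\chi=1/6$. Since $t^2-R^2=2rb(1+\cos\vartheta)$, the one-nucleon term is
\begin{equation}\label{G1}
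G_1(r)=\lambda\langle K_1\rangle=\gamma r^2,\qquad
\gamma=\frac{2\pi}9\lambda\langle b^2\rangle .
\end{equation}

The truncated potential $r-\gamma r^2$ is unbounded below, so that it has no ground
state at any positive density. In [3] a fixed shape is dilated by a factor $\eta$,
in the nucleon and in the medium together. If the shape has kinetic energy $T$ and
moments $m_1=\langle r\rangle$, $m_2=\langle r^2\rangle$, the energy is
$T\eta^{-2}+m_1\eta-\frac{2\pi}9\lambda m_2^2\eta^4$. This has a stationary point
only if $\frac{2\pi}9\lambda\le m_1^2/(32Tm_2^2)$. Now move a weight $l^{-3/2}$ to a
large distance $l$. Then $m_2\to\infty$ while $T$ and $m_1$ are unchanged in the
limit. A critical density defined in this way can thus be made arbitrarily small by
the choice of shape, and the longer chains must be kept.

To sum them put $m=3n+1$ and $v=R/t$. The derivative in (\ref{Kn}) is a positive
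combination of terms $t^m(1-v^2)^j$ with $j\ge n+1$. Setting $v=0$ shows that the
coefficients add up to $(4n)!/m!$. For $\beta>0$ and $0<s<1$ we use
\[
t^m\le\Big[\frac{m}{e\beta(1-sv)}\Big]^me^{\beta(t-sR)},\qquad
R\ge r-\sum{\bf b}_j\cdot\hat{\bf r}.
\]
The average over the ${\bf b}_j$ now factorizes. The same steps with $t-c$ in place
of $t$ give
\begin{equation}\label{term}
\lambda^n\langle K_n(t-c,R)\rangle\le
\frac{h_s}{\beta}\,C_n\,\kappa^n\,e^{\beta[(1-s)r-c]},\qquad
\kappa=\frac{8\pi\lambda F_s}{\beta^3}
\Big\langle e^{\beta b}\,\frac{\sinh s\beta b}{s\beta b}\Big\rangle ,
\end{equation}
where
\[
h_s=\max_{0\le v\le1}\frac{1-v^2}{1-sv}\le2,\qquad
F_s=\max_{0\le v\le1}\frac{1-v^2}{(1-sv)^3}\le\frac8{27s(1-s)^2},
\]
\[
C_n=\frac1{16^n}\binom{4n}{2n}\frac{(m/e)^m}{(2n+1)\,m!}
\le\frac1{2\pi(2n+1)\sqrt{n(3n+1)}}\le\frac1{6\pi n(n+1)} .
\]
The bounds on $h_s$ and $F_s$ use $1-v^2\le2(1-v)$. The first bound on $C_n$ is
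Stirling's, and the second is equivalent to $(n-1)(3n^2+n-1)\ge0$.

For $c\ge0$ the largest gain is at most $c+\sum({\rm gain}-c)_+$. With $c=(1-s)r$,
equations (\ref{gain}) and (\ref{term}) give a criterion for confinement in any
medium, uniformly in $\Lambda$:
\begin{equation}\label{conf}
\kappa\le1\quad\Longrightarrow\quad V(r)\ge sr-\frac1{3\pi\beta},
\qquad \sigma^*\ge s\sigma .
\end{equation}
Keeping the term $n=1$ in its exact form instead, we have for every $c\ge0$
\begin{equation}\label{up}
G(r)\le\gamma r^2+c+\frac{h_s}{6\pi\beta}\,e^{\beta[(1-s)r-c]}
\sum_{n\ge2}\frac{\kappa^n}{n(n+1)} .
\end{equation}

\vskip .1in
\noindent{\bf The self-consistent nucleon.}
Let $\lambda\le1/400$. We introduce a comparison function, which is used only in
inequalities. It is $w=x(2+x)^4e^{-2x}$ for $x=r-\frac15>0$, and zero for
$r\le\frac15$. It satisfies
\begin{equation}
w''/w=4-20/z+12/z^2,\qquad z=r+1.8 .
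\end{equation}
For the normalized distribution $w^2$ the binomial expansion gives
\[
\langle e^{\theta b}\rangle_w=e^{\theta/5}\Big(\frac4{4-\theta}\Big)^3
\frac{S(4-\theta)}{S(4)},\qquad
S(k)=\sum_{j=0}^8\binom8j\frac{(j+2)!}{(2k)^j}.
\]
Here $S=58.450,\ 112.697,\ 171.691,\ 284.872$ at $k=4,\frac{10}3,3,\frac83$. The
same expansion gives $\langle x\rangle_w=1.588$ and $\langle x^2\rangle_w=3.088$.

Let ${\cal K}$ be the set of distributions $f$ whose tails $\int_r^\infty f$ nowhere
exceed those of the normalized $w^2$. It is closed and convex in $L^1$, and every
$f\in{\cal K}$ obeys
\begin{equation}\label{K}
\langle b^2\rangle<3.77,\quad\langle e^{2b/3}\rangle<3.81,\quad
\langle e^b\rangle<8.51,\quad\langle e^{4b/3}\rangle<21.48 .
\end{equation}
Choose $\beta=1$ and $s=\frac13$, for which $F_s=3\sqrt3/4<1.3$ and
$h_s=6(3-2\sqrt2)<1.03$. Since $\sinh y/y\le(2+\cosh y)/3$, the average in $\kappa$
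is below $(3.81+4\times8.51+21.48)/6<9.9$. Hence $\kappa\le324\lambda\le0.81$. The
sum in (\ref{up}) equals $1-\kappa/2+(\kappa^{-1}-1)\ln(1-\kappa)$, which is below
$0.2055$ at $\kappa=0.81$. For $f\in{\cal K}$ and all $\Lambda$ we thus have
\begin{equation}\label{num}
G(r)\le2.64\lambda r^2+c+0.0113\,(400\lambda)^2e^{2r/3-c},\qquad
V(r)\ge\frac r3-\frac1{3\pi}.
\end{equation}

We claim that for $r\ge\frac15$
\begin{equation}\label{U}
V(r)\ge U(r)=6.339-20/z+12/z^2 .
\end{equation}
The function $U$ is increasing and concave there. Put
$V_-=r-0.0066r^2-0.0113e^{2r/3}$, so that $V\ge V_-$ by (\ref{num}) with $c=0$.
Four ranges have to be checked.
\begin{itemize}
\item On $[\frac15,4]$ we have $-U''=(40z-72)/z^4>0.14$ and $V_-''>-0.09$, so that
$V_--U$ is convex. At $r=2$ its value exceeds $0.023$ and its slope is below $0.003$
in magnitude. It is therefore positive.
\item On $[4,7]$ the concave function $V_-$ has end values above $3.73$ and $5.47$.
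The tangent to $U$ at $r=4$ has end values below $3.25$ and $4.67$.
\item On $[7,20]$ take $c=\frac23(r-7)$. The resulting lower bound on $V$ starts
above $5.47$ and has slope $\frac13-0.0132r>0$, whereas $U(20)<5.45$.
\item For $r\ge20$ we have $V\ge r/3-1/(3\pi)>6.339>U$.
\end{itemize}

Let $u$ be the ground state in the potential $V_\Lambda[f]$, with energy
$E_1\le\epsilon_1<2.339$. By (\ref{U}), $u''/u=V-E_1\ge w''/w$. Then $u'w-uw'$ is
nondecreasing and vanishes at infinity, so that $u/w$ is nonincreasing for
$r>\frac15$. The difference between $u^2$ and the normalized $w^2$ thus changes sign
only once, from positive to negative. Hence $u^2\in{\cal K}$.

The map $f\mapsto u^2$ therefore takes ${\cal K}$ into itself. Its image is
relatively compact in $L^1$, because $\|u'\|^2\le\epsilon_1$ and the tails are
uniformly small. It is also continuous. Indeed, at finite $\Lambda$, convergence of
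$f$ in $L^1$ gives convergence of the medium in total variation, and so locally
uniform convergence of $V_\Lambda$. Any limit point of the ground states is then a
normalized nonnegative solution of the limiting equation, and hence is its ground
state. Schauder's theorem gives a fixed point $u_\Lambda$. The same compactness
gives a limit $(u,V)$ as $\Lambda\to\infty$, with $u^2\in{\cal K}$. By (\ref{inf})
and (\ref{num}), $V\ge r/3$.

From (\ref{K}) and (\ref{num}),
$E_1\ge\epsilon_1-\langle G\rangle>\epsilon_1-0.068>0.97\epsilon_1$. Also
$G\le0.0194e^{2r/3}$, because $r^2\le(3/e)^2e^{2r/3}$, and so $\|Gu\|<0.09$. Let
$u_\perp$ be the part of $u$ orthogonal to $u_0$. Projection of $(H_0-E_1)u=Gu$ gives
\[
\|u_\perp\|\le\frac{0.09}{\epsilon_2-\epsilon_1}<0.052,\qquad
\|ru_\perp\|\le\|H_0u_\perp\|\le\frac{0.09\,\epsilon_2}{\epsilon_2-\epsilon_1}<0.211 .
\]
Here we have used $\|H_0\phi\|^2=\|\phi''\|^2+\|r\phi\|^2+2\int r\phi'^2$. By
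(\ref{mom}) the standard deviation of $r^2$ in $u_0$ is below $2.58$. Consequently
\[
\langle r^2\rangle-\langle r^2\rangle_0\le2(0.052)(2.58)+0.211^2<0.32 ,
\]
and $r_N/r_N^0<1.06$. This proves (I).

\vskip .1in
\noindent{\bf Radius, energy and Roper gap.}
A lower bound on $G$ must allow for the possibility that a tube of the medium has
already been rearranged by its own neighbours. For a tube $i$ of $\omega$ put
$\Delta_i=b_i-D_{\omega-i}(q_i,d_i)$, so that $0\le\Delta_i\le2b_i$. By (\ref{tri})
and (\ref{rev}),
\[
D_\omega(x,y)\le|x-d_i|+D_\omega(d_i,q_i)+|q_i-y|=r-{\rm gain}_i+\Delta_i ,
\]
where ${\rm gain}_i$ refers to the chain made of tube $i$ alone. Hence
\[
r-D_\omega(x,y)\ge\max_i({\rm gain}_i)_+-\sum_{{\rm gain}_i>0}\Delta_i .
\]
We average and let $\Lambda\to\infty$, which is justified by (\ref{K}). The number of
tubes with gain above $y\ge0$ becomes Poisson, with a mean $\nu(y)$ that satisfies
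$\int_0^\infty\nu\,dy=G_1$ and
\[
\nu(y)\le\nu_0=\lambda\langle\partial_tK_1\rangle
=\frac\pi3\lambda r\langle b(r+b)\rangle .
\]
The mean of the maximum is
$\int(1-e^{-\nu})dy\ge G_1(1-e^{-\nu_0})/\nu_0$. In the mean of the sum, the Mecke
formula replaces $\Delta_i$ by $G(b_i)$. Thus
\begin{equation}\label{low}
G(r)\ge\frac{1-e^{-\nu_0}}{\nu_0}\,\gamma r^2
-\frac\pi3\lambda r\langle b(r+b)G(b)\rangle .
\end{equation}
By (\ref{K}) and (\ref{num}) the last term is $O(\lambda^2r(1+r))$. Together with
(\ref{num}) this gives, with a constant $C$ independent of $r$ and $\lambda$,
\begin{equation}\label{rem}
|G(r)-\gamma r^2|\le C\lambda^2e^{2r/3}.
\end{equation}

The first order equation can be solved in closed form by the method of Dalgarno and
Lewis [19]. Let $\phi$ be a normalized eigenfunction of $H_0$ with level $\epsilon$,
and put
\[
p(r)=-\frac{r^2}5-\frac{4\epsilon r}{15},\qquad \phi_1=p\phi'-\tfrac12p'\phi .
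\]
Then $\phi_1(0)=0$, and differentiation gives
$(H_0-\epsilon)\phi_1=(r^2-\frac8{15}\epsilon^2)\phi$. Both $\phi$ and $\phi_1$ decay
faster than any exponential. By (\ref{rem}),
\[
\big\|\big(H_0-G-\epsilon+\tfrac8{15}\gamma\epsilon^2\big)(\phi+\gamma\phi_1)\big\|
=O(\lambda^2).
\]
By (\ref{inf}) and the minimax principle,
$(\sigma^*/\sigma)^{2/3}\epsilon_j\le E_j\le\epsilon_j$. Moreover
$\sigma^*\to\sigma$ as $\lambda\to0$, by (\ref{conf}) with $\beta=\frac23$. Each
level therefore stays isolated. The spectral theorem now gives
$E_j=\epsilon_j-\frac8{15}\gamma\epsilon_j^2+O(\lambda^2)$, and shows that $u$ differs
from the normalized $u_0+\gamma\phi_1$ by $O(\lambda^2)$ in $L^2$. The fourth moments
are uniformly bounded, so that $\langle r^2\rangle$ has an error of the same order.
Integrating $2u_0\phi_1=p(u_0^2)'-p'u_0^2$ by parts, we find
\begin{align}
\langle r^2\rangle-\langle r^2\rangle_0
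&=-2\gamma\big[\langle rp\rangle_0+\langle r^2p'\rangle_0
-\langle r^2\rangle_0\langle p'\rangle_0\big]+O(\lambda^2)\nonumber\\
&=\tfrac65\gamma\langle r^3\rangle_0+O(\lambda^2).
\end{align}
Self-consistency gives $\gamma=\frac{2\pi}9\lambda\langle r^2\rangle_0+O(\lambda^2)$,
and (\ref{IIa}) follows from (\ref{mom}).

\section{String Tension and Critical Density}

\noindent{\bf Low density.}
Take $\beta=\frac23$ in (\ref{term}). For every $s<1$ the average in $\kappa$ is below
$(1+4\times3.81+21.48)/6<6.29$, so that
\[
\kappa\le\frac{159\,\lambda}{s(1-s)^2}.
\]
For $1-s=13\sqrt\lambda$ this is below 1 as soon as $s\ge0.95$. Equation (\ref{conf})
then gives the upper bound in (\ref{IIb}).

For the lower bound we use $1-\sigma^*/\sigma\ge G(r)/r$, at the distance where
$\nu_0=1$. This distance is $r\simeq(\pi\lambda\langle b\rangle/3)^{-1/2}$. The last
term of (\ref{low}) contributes $O(\lambda^{3/2})$ to $G/r$, and so
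\begin{equation}
\liminf_{\lambda\to0}\frac{1-\sigma^*/\sigma}{\sqrt\lambda}\ge
(1-e^{-1})\,\frac{2\pi}9\langle r^2\rangle_0\sqrt{\frac3{\pi\langle r\rangle_0}}
=1.007\ldots
\end{equation}
This completes the proof of (II).

\vskip .1in
\noindent{\bf High density.}
Suppose that $f_\Lambda\to f$ in $L^1$, that $f_\Lambda\le1/\ell$ with
$\lambda\ell^3\ge10^{10}$, and that $V_\Lambda[f_\Lambda]\to V$. We show that
$\sigma^*=0$. This covers both parts of (III), since a self-consistent solution has
$u_\Lambda^2\le\|u_\Lambda\|\,\|u_\Lambda'\|\le\sqrt{\epsilon_1}$ and
$\epsilon_1^{3/2}<4$.

The idea is to lay down a long row of alternating quarks and diquarks. The row can be
read as a set of tubes in two ways, with or without its two end points. A dense medium
conceals either set. By (\ref{rev}) the two readings give opposite values for the
tension, which must therefore vanish.

\vskip .05in
\emph{Step 1: a length scale.} Let $m(a)$ be the weight of $[a,2a]$ under $f$. At least
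half of the total weight lies above $\ell/2$. One of the lengths $a=2^j\ell/2$,
$j\ge0$, must then have $a\,m(a)\ge\ell/8$, for otherwise these weights would add up to
less than $\frac12$. Fix this $a$. For large $\Lambda$ the corresponding weight $m$ of
$f_\Lambda$ has $am\ge\ell/9$. On the shell $a\le b\le2a$ the density
$P({\bf b})=f_\Lambda(b)/4\pi b^2$ is at most $P_*=1/(4\pi\ell a^2)$. Hence
\begin{equation}\label{delta}
\delta=\frac{64^2P_*}{\lambda m^2}\le\frac{1024\times81}{\pi\lambda\ell^3}
<2.7\times10^{-6}.
\end{equation}
This number is dimensionless. For the rest of the proof $a$ is the unit of length.

\vskip .05in
\emph{Step 2: an unpredictable path.} For $i,j\ge0$ let $\xi_{j,i}$ be independent and
uniform in the plane disc of radius $2^{-j/4}/13$. Put
\[
Y_k=\sum_{l=0}^{k-1}\sum_{j\ge0}\xi_{j,\lfloor l/2^j\rfloor},
\qquad\mbox{so that}\quad|Y_{k+1}-Y_k|<\tfrac12 .
\]
The set $\{k,\dots,k+n-1\}$ contains a complete dyadic block of length $2^j>n/4$. The
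variable $\xi$ of this block does not enter $Y_0,\dots,Y_k$, and it enters $Y_{k+n}$
with coefficient $2^j$. Given $Y_0,\dots,Y_k$, the probability that $Y_{k+n}$ lies in a
specified disc of radius 4 is therefore at most $52^2\,2^{-3j/2}\le21632\,n^{-3/2}$.
The sum of these bounds over $n\ge1$ is below $B=6\times10^4$.

Let $I$ be the number of $k\ge1$ at which two independent copies of $Y$ are within a
distance 4. Successive conditioning gives $\E\binom Ij\le B^j$. Since
$(1+\delta)^2-1<1/(2B)$, the binomial expansion gives $\E(1+\delta)^{2I}\le2$, and so
\begin{equation}\label{eit}
\E(1+\delta)^{2I+2}\le4 .
\end{equation}

\vskip .05in
\emph{Step 3: the row.} Let $N$ be odd. Put $c_k=Y_{\min(k,N-k)}$ for $0\le k\le N$,
put $c_{-1}=0$, and define the cells
\[
\Omega_k=\{z:\ k/4\le z^{(3)}<(k+1)/4,\ \ |z^\perp-c_k|\le2\}.
\]
From any point of $\Omega_k$, an isotropic step of length $t\in[1,2]$ lands in
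$\Omega_{k+1}$ with probability at least $1/64$. To see this, note that its third
component is uniform on $[-t,t]$, so that it reaches the next slab with probability at
least $1/16$. Its transverse length is then $\tau\in[\sqrt3/2,2]$, and it starts at a
transverse distance $\alpha\le5/2$ from $c_{k+1}$. With probability $1/4$ its azimuth
is within $\pi/4$ of the direction of $c_{k+1}$. The final squared distance from
$c_{k+1}$ is then at most $\alpha^2+\tau^2-\sqrt2\,\alpha\tau$. This convex function is
at most 4, as is seen at the four corners of its range.

Fix $z_{-1}\in\Omega_{-1}$. Draw $z_0,\dots,z_N$ in turn with steps distributed by $P$,
each conditioned to have length in $[1,2]$ and to land in the next cell. Every
conditioning event has probability at least $m/64$. Even points are quarks and odd
points are diquarks. Define two families of tubes,
\[
\Gamma=\{z_1z_2,\ z_3z_4,\ \dots,\ z_{N-2}z_{N-1}\},\qquad
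\Gamma'=\{z_0z_1,\ z_2z_3,\ \dots,\ z_{N-1}z_N\}.
\]
As a set of particles, $\Gamma'$ is $\Gamma$ together with a quark at $z_0$ and a
diquark at $z_N$. Hence (\ref{rev}) gives
\begin{equation}\label{flip}
D_{\omega+\Gamma}(z_0,z_N)+D_{\omega+\Gamma'}(z_N,z_0)=0 .
\end{equation}

\vskip .05in
\emph{Step 4: the medium conceals the row.} At fixed $N$ the ball of the medium contains
all possible cells with probability tending to 1. Condition on such a position of the
ball. Let $d\varpi=\lambda P({\bf b})\,d^3d\,d^3b$ be the intensity of the tubes. Given
$Y$, let $h$ be the joint density of the tubes of $\Gamma$ with respect to products of
$\varpi$. Given the earlier points, the density of the next tube with respect to
$\varpi$ is at most $(64P_*/m)(64P/m)/(\lambda P)=\delta$. The marginal density $h_A$ of
any subset $A$ of the tubes therefore obeys $h_A\le\delta^{|A|}$.

By the Mecke formula, the law of $\omega+\Gamma$ has a density $Z(\omega)$ with respect
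to that of $\omega$. It is the average over $Y$ of $Z_h$, the sum of $h$ over ordered
tuples of tubes of $\omega$. Let $h'$ belong to an independent copy of $Y$. Tubes with
different indices lie in different slabs, so that a tuple in $Z_h$ and a tuple in
$Z_{h'}$ can share a tube only at the same index. Sorting the terms by the set $A$ of
shared indices gives
\[
\E_\omega Z_hZ_{h'}=\sum_A\int h_Ah'_A\,d\varpi^{A}.
\]
Each term is at most $\delta^{|A|}$. It vanishes unless the cells of the two paths
overlap for every tube in $A$, and they overlap for at most $2I+2$ values of $k$. By
(\ref{eit}), $\E Z^2\le4$. The Cauchy--Schwarz inequality then gives, for any uniformly
bounded functional $\Phi$,
\begin{equation}\label{cs}
\E|\Phi(\omega+\Gamma)|\le2\,[\E\,\Phi(\omega)^2]^{1/2}+o(1)\qquad(\Lambda\to\infty).
\end{equation}
The same argument applies to $\Gamma'$.

\vskip .05in
\emph{Step 5: the tension vanishes.} Let $y_n=(0,0,n/4)$ and put
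\[
T_n^+=D(0,y_n)/|y_n|,\qquad T_n^-=D(y_n,0)/|y_n| .
\]
These lie in $[-1,1]$. By (\ref{tri}) the random functions $D$ converge in law, locally
uniformly, along a subsequence of $\Lambda$. The limit is translation invariant and
obeys (\ref{tri}). Kingman's theorem [20] states that for a stationary subadditive
process $X_{m,n}$ with $\E|X_{0,n}|\le Cn$, the ratio $X_{0,n}/n$ converges almost
surely and in the mean. In the limiting law both $T_n^+$ and $T_n^-$ are therefore
Cauchy sequences in $L^2$.

Given $\eta>0$, choose an odd $N>1/\eta$ such that
$\|T_N^\pm-T_n^\pm\|_2<\eta$ in the limiting law for all $n>N$. Fix such an $n$. We
have three estimates.
\begin{itemize}
\item The points $z_0$ and $z_N$ lie within $2.02$ of $0$ and $y_N$. By (\ref{flip}),
$|T_N^+(\omega+\Gamma)+T_N^-(\omega+\Gamma')|\le33/N$.
\item By (\ref{cs}), replacing $N$ by $n$ in the subscripts changes each of these two
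terms by at most $2\eta+o(1)$ in the mean.
\item The total length of $\Gamma$ or $\Gamma'$ is at most $N+1$. Removing it changes
$T_n^\pm$ by at most $8(N+1)/n$.
\end{itemize}
Adding these estimates and using (\ref{inf}), we obtain
\begin{equation}
\frac{2\sigma^*}\sigma\le\lim_\Lambda\E\,[T_n^+(\omega)+T_n^-(\omega)]
\le37\eta+\frac{16(N+1)}n .
\end{equation}
Letting $n\to\infty$ and then $\eta\to0$ gives $\sigma^*=0$. This proves (III).

\section{Result and Discussion}

In the present work the flux tube model of [2,3] has been treated without truncating
the rearrangements and without assuming a shape for the wave function. For comparison
we use the inputs of [3]. These are $\sigma=0.999$ GeV$^2$, the masses $m_{ud}=0.590$,
$m_{us}=0.674$, $m_d=0.360$ and $m_s=0.540$ GeV, and the value
$\rho_0=1.36\times10^{-3}$ GeV$^3$ implied by their critical densities. Adding the
inverse masses of the constituents gives $\mu_p=0.199$ GeV for the strange proton and
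$\mu_n=0.224$ GeV for the neutron. With $\chi=1/6$, statements (I) and (II) give the
following values. The last three rows are the leading order changes at $\rho_0$.

\begin{center}
\begin{tabular}{lccc}
\hline
 & general & proton & neutron\\
\hline
confinement proved up to & $\lambda=1/400$ & $4.3\rho_0$ & $4.9\rho_0$\\
radius $r_N$ & $+2.63\lambda$ & $+0.15\%$ & $+0.13\%$\\
internal energy $E_1$ & $-2.54\lambda$ & $-0.14\%$ & $-0.13\%$\\
Roper gap $E_2-E_1$ & $-6.98\lambda$ & $-0.40\%$ & $-0.35\%$\\
\hline
\end{tabular}
\end{center}

Both critical densities of Chandra et al [3] correspond to
$\lambda\simeq2.4\times10^{-3}$, inside the range of (I). At that point the nucleon
still exists, keeps at least a third of its string tension, and has swollen by less
than 6 percent. They have reported swellings of 18 and 13 percent at the critical
density, and about 2 percent at $\rho_0$. The difference has three sources. The first
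is the fixed trial shape. The second is arithmetical: their shape has
$\langle r^2\rangle=\frac{48}{143}r_0^2$, for which (\ref{G1}) gives a quartic
coefficient $0.013$ where their Eq.~(13) has $0.055$. The third is that they vary the
radius of the neighbours together with that of the nucleon, which doubles the force of
the medium. If this doubling is adopted, one should set $\chi=1/3$. The densities in
the table are then halved and the percentages doubled. Statements (I)--(III) hold for
either choice.

The critical density can now be defined without reference to a trial function. Let
$\lambda_c$ be the supremum of the values of $\lambda$ at which a self-consistent
nucleon with $\sigma^*>0$ exists. By (I) and (III) it is a finite pure number, at least
$1/400$, and $\rho_c=2\mu\sigma\lambda_c/\chi$. Thus
$\rho_c^p/\rho_c^n=\mu_p/\mu_n=0.89$. The observation of [3] that the strange proton
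loses confinement before the neutron therefore holds to all orders.

The square root in (\ref{IIb}) has a simple origin. A tube of length
$\lambda^{-1/2}$ finds about one partner with which an exchange is profitable. The
quadratic term (\ref{G1}) describes shorter tubes, and over longer ones it is replaced
by a change of slope. At low density the nucleon is much smaller than this length, so
that its properties vary linearly with $\rho$ although $\sigma^*$ does not. A tension
which is analytic in the density, such as the Gaussian factor of [11], cannot describe
the dilute limit of this model.

These results concern the nonrelativistic mean field model with uncorrelated nucleons.
Pauli exchange, one gluon exchange and the internal junctions of the five quark state
are not included, and the incompressibility and structure functions of [3] have not
been reconsidered. We have not proved that the self-consistent solution is unique or
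that $\sigma^*$ decreases monotonically. The constant in (III) lies far beyond any
physical density, and the actual value of $\lambda_c$ remains to be determined.

\vskip .2in
\noindent{\bf References}
\begin{enumerate}
\item Aubert J. J. et al.: The ratio of the nucleon structure functions $F_2^N$ for
iron and deuterium. Phys. Lett. {\bf B 123}, 275 (1983)
\item Mathieu P., Watson P. J. S.: A flux-tube model of hadrons in nuclear matter.
Can. J. Phys. {\bf 64}, 1389 (1986)
\item Chandra A., Bhattacharya A., Chakrabarti B.: Strangeness in proton and properties
of nucleons in nuclear matter revisited. arXiv:1302.5522 (2013)
\item Miller G. A.: Confinement in nuclei and the expanding proton. arXiv:1907.00110
(2019)
\item Chanfray G., Hansen H., Pradhan B. K.: Mechanical properties of the nucleon in the
chiral confining model. II. arXiv:2606.03633 (2026)
\item Miyazawa H.: Reconnection of strings and quark matter. Phys. Rev. {\bf D 20}, 2953
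(1979)
\item Horowitz C. J., Moniz E. J., Negele J. W.: Hadron structure in a simple model of
quark/nuclear matter. Phys. Rev. {\bf D 31}, 1689 (1985); Horowitz C. J., Piekarewicz
J.: Nuclear to quark matter transition in the string-flip model. Phys. Rev. {\bf C 44},
2753 (1991)
\item Toledo S\'anchez G., Piekarewicz J.: Color screening in a constituent quark model
of hadronic matter. arXiv:nucl-th/0404034 (2004)
\item R\"opke G., Blaschke D., Schulz H.: Pauli quenching effects in a simple string
model of quark/nuclear matter. Phys. Rev. {\bf D 34}, 3499 (1986)
\item Heymer O., Blaschke D.: A density functional for quark matter with screened
confinement interactions. arXiv:2610.12422 (2026)
\item Kaltenborn M. A. R., Bastian N.-U. F., Blaschke D. B.: Quark-nuclear hybrid star
EoS with excluded volume effects. arXiv:1701.04400 (2017)
\item Basdevant A.-L., Gou\'er\'e J.-B., Th\'eret M.: First-order behavior of the time
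constant in non-isotropic continuous first-passage percolation. arXiv:2402.07509 (2024)
\item Kunisky D., Niles-Weed J.: Strong recovery of geometric planted matchings.
arXiv:2107.05567 (2021)
\item Peres Y., Sly A.: Rigidity and tolerance for perturbed lattices. arXiv:1409.4490
(2014)
\item Benjamini I., Pemantle R., Peres Y.: Unpredictable paths and percolation. Ann.
Probab. {\bf 26}, 1198 (1998)
\item H\"aggstr\"om O., Mossel E.: Nearest-neighbor walks with low predictability
profile and percolation in $2+\epsilon$ dimensions. Ann. Probab. {\bf 26}, 1212 (1998)
\item Last G., Penrose M.: Lectures on the Poisson Process (Cambridge University Press),
Ch. 4 (2017)
\item Riesz M.: L'int\'egrale de Riemann-Liouville et le probl\`eme de Cauchy. Acta
Math. {\bf 81}, 1 (1949)
\item Dalgarno A., Lewis J. T.: The exact calculation of long-range forces between atoms
by perturbation theory. Proc. R. Soc. {\bf A 233}, 70 (1955)
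\item Kingman J. F. C.: The ergodic theory of subadditive stochastic processes. J. R.
Stat. Soc. {\bf B 30}, 499 (1968)
\end{enumerate}

\end{document}
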